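\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\let\eps\varepsilon
\let\subset\subseteq
\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\overline{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}

\title{The chromatic number just above the chromatic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, B\"ottcher, Griffiths, Kohayakawa and Morris determined the chromatic threshold $\delta_\chi(H)$ of every graph $H$. Their proof bounds the chromatic number of an $H$-free graph $G$ with minimum degree at least $(\delta_\chi(H)+\eps)|G|$ by a function of $\eps$ which is in general of tower type. We prove a polynomial bound for every $H$. When $\chi(H)=r$ and $\delta_\chi(H)=\frac{2r-5}{2r-3}$ we prove the bound $O(1/\eps)$, and show that it is sharp for a large class of graphs~$H$. This disproves, for every $r\ge3$, a conjecture of the same authors.
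\end{abstract}

\maketitle

\section{Introduction}

Forbidding a fixed non-bipartite subgraph $H$ does not bound the chromatic number~\cite{Erd59}. In 1973, Erd\H{o}s and Simonovits~\cite{ES} asked what happens if the minimum degree is also required to be large. Write
\[\chi_\delta(H,d):=\sup\big\{\chi(G)\,:\,H\not\subset G\text{ and }\delta(G)\ge d|G|\big\}.\]
The \emph{chromatic threshold} $\delta_\chi(H)$ is the infimum of those $d>0$ for which $\chi_\delta(H,d)$ is finite. It was found for the triangle and the other odd cycles by Thomassen~\cite{T02,T07}, and for cliques by Goddard and Lyle~\cite{GL} and Nikiforov~\cite{Nik}. Following work of Lyle~\cite{Lyle} and of {\L}uczak and Thomass\'e~\cite{LT}, it was then determined for all graphs by Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM}.

To state their result, let $\chi(H)=r\ge3$ and put
\[\theta(H):=\frac{r-3}{r-2},\qquad\lambda(H):=\frac{2r-5}{2r-3},\qquad\pi(H):=\frac{r-2}{r-1}.\]
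We say that $H$ \emph{has a forest in its decomposition family} if, in some $r$-colouring of $H$, the first two colour classes induce a forest $F$. We call $H$ \emph{$r$-near-acyclic} if the colouring can be chosen so that, in addition, no vertex of the third class has neighbours on both sides of a component of $F$.

\begin{theorem}[\cite{ABGKM}]\label{thm:old}
Let $\chi(H)=r\ge3$. If $H$ is $r$-near-acyclic, then $\delta_\chi(H)=\theta(H)$. If $H$ has no forest in its decomposition family, then $\delta_\chi(H)=\pi(H)$. Otherwise $\delta_\chi(H)=\lambda(H)$.
\end{theorem}

Thus the function
\[f_H(\eps):=\chi_\delta\big(H,\delta_\chi(H)+\eps\big)\]
is finite, and it is natural to ask how it grows as $\eps\to0$. The proof in~\cite{ABGKM} gives a tower-type bound if $\delta_\chi(H)=\lambda(H)$ or $\delta_\chi(H)=\theta(H)>0$, since it uses the Regularity Lemma. If $\delta_\chi(H)=0$ it gives a bound which is at least exponential. Gishboliner and Wei~\cite{GW} recently found another proof of this last case, based on weak regularity. Good bounds are known for particular graphs, such as the pentagon~\cite{T07} and the colour-critical $3$-chromatic graphs containing a triangle~\cite{NWX}, but we know of no polynomial bound for general $H$. For a survey of related thresholds see~\cite{HL}.

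For cliques, $f_H$ is bounded~\cite{BT,GL,Nik}. This led to the following conjecture.

\begin{conj}[{\cite[Section~8]{ABGKM}}]\label{conj}
If $\delta_\chi(H)=\lambda(H)$, then all $H$-free graphs $G$ with $\delta(G)>\lambda(H)|G|$ have chromatic number at most some constant $C(H)$.
\end{conj}

We need one further definition. Call $H$ \emph{stellar} if it has an $r$-colouring in which the first two classes induce a forest $F$, and no vertex of the third class is adjacent to all four vertices of a three-edge path in $F$. In other words, each such vertex sees a star forest in $F$. Our main theorem is the following quantitative form of Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:main}
Let $\chi(H)=r\ge3$. There are constants $c,C>0$, depending only on $H$, such that the following hold for all $0<\eps<c$.
\begin{enumerate}
\item[(a)] If $\delta_\chi(H)\in\{\theta(H),\pi(H)\}$, then $\eps^{-c}\le f_H(\eps)\le\eps^{-C}$.
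\item[(b)] If $\delta_\chi(H)=\lambda(H)$, then $f_H(\eps)\le C/\eps$.
\item[(c)] If $\delta_\chi(H)=\lambda(H)$ and $H$ is not stellar, then $f_H(\eps)\ge c/\eps$.
\end{enumerate}
\end{theorem}

The upper bounds hold for graphs $G$ of every order, and the examples in (c) can be taken arbitrarily large. The exponent $C$ in (a) must depend on $H$, even when $r=3$ (see Section~\ref{sec:open}). In (a), the substance lies in the upper bound for $\theta(H)$; the rest is routine. We do not determine the order of $f_H$ for stellar graphs with threshold $\lambda(H)$.

For example, let $H_r$ be the join of a path on four vertices with a complete $(r-2)$-partite graph whose parts have size two. This graph has a unique $r$-colouring, and the only two classes which induce a forest are those of the path. So $H_r$ is neither stellar nor $r$-near-acyclic, $\delta_\chi(H_r)=\lambda(H_r)$, and $f_{H_r}(\eps)=\Theta(1/\eps)$.

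\begin{cor}
Conjecture~\ref{conj} is false for every $r\ge3$. For $r=3$ it fails for a graph on six vertices.
\end{cor}

We do not use the Regularity Lemma. For (b), we refine the observation from~\cite{ABGKM} that edges lying in many cliques form a sparse graph, and combine it with the result for cliques. For (c), we replace the Borsuk graphs in the constructions of~\cite{LT,ABGKM} by graphs derived from shift graphs. (Shift hypergraphs are used for a different lower bound in~\cite{GW}.) For (a), we look for the same Zykov-type configurations as in~\cite{LT,ABGKM}. However, we first build a fractional colouring by dependent random choice~\cite{FS}, and then round it using a margin argument from learning theory. Rounding with a margin was brought to chromatic thresholds by Bourneuf, Charbit and Thomass\'e~\cite{BCT}.

\smallskip
\noindent\textbf{Organisation.}
Section~\ref{sec:tools} contains tools and notation. We prove the linear upper bound in Section~\ref{sec:linear} and the matching lower bound in Section~\ref{sec:shift}. Sections~\ref{sec:zykov} and~\ref{sec:anchors} prepare for the case of $r$-near-acyclic graphs. In Section~\ref{sec:proof} we complete the proof of Theorem~\ref{thm:main}, and in Section~\ref{sec:open} we discuss what remains open.

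\section{Tools}\label{sec:tools}

Let $V$ be a set of size $n$, and let $\mu$ denote the uniform probability measure on any power of $V$. A \emph{box} is an $m\times t$ array of elements of $V$. It \emph{lies in} a set $A\subset V^m$ if its entries are distinct and every $m$-tuple with one entry from each row belongs to $A$. The following lemma goes back to Erd\H{o}s~\cite{Erd64}.

\begin{lemma}\label{lem:box}
If $\mu(A)\ge\alpha>0$ and $n\ge(mt)^2\alpha^{-t^m}$, then a uniformly random box lies in $A$ with probability at least $\alpha^{t^m}/2$.
\end{lemma}

\begin{proof}
Applying Jensen's inequality once for each row, all $t^m$ tuples belong to $A$ with probability at least $\alpha^{t^m}$. Two entries coincide with probability at most $(mt)^2/2n$.
\end{proof}

We use the next standard fact without further mention.

\begin{fact}
A graph with $v\ge1$ vertices and at least $fv$ edges has a subgraph of minimum degree at least $f$, and so contains every forest on $f$ vertices. A graph with no subgraph of minimum degree at least $D\in\mathbb N$ is $D$-colourable and has at most $Dv$ edges. Finally, $\chi(G_1\cup G_2)\le\chi(G_1)\chi(G_2)$.
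\end{fact}

The case $r=3$ of the following theorem is due to Brandt and Thomass\'e~\cite{BT}.

\begin{theorem}[Goddard and Lyle~\cite{GL}, Nikiforov~\cite{Nik}]\label{thm:clique}
Let $r\ge3$. Every $K_r$-free graph $G$ with $\delta(G)>\frac{2r-5}{2r-3}|G|$ is $(r+1)$-colourable.
\end{theorem}

Our last tool rounds fractional colourings. Let $Q$ be a finite set, and fix vectors $(v_x)_{x\in Q}$ of norm at most $1$ in a Euclidean space. A function on $Q$ is \emph{$K$-tame} if it is a convex combination of functions $x\mapsto\phi(\langle v_x,a\rangle)$, where $\|a\|\le1$ and $\phi\colon\mathbb R\to[0,\infty)$ is $K$-Lipschitz. If $h$ is $K$-tame, $h'$ is $K'$-tame and $b\ge0$, then $h+bh'$ is $(K+bK')$-tame. Write $y_+=\max\{y,0\}$.

\begin{lemma}\label{lem:round}
Let $J$ be a graph on $Q$, and let $K,p>0$. Suppose that for every probability measure $\rho$ on $Q$ there is a $K$-tame function $h$ such that $\{x:h(x)<1\}$ is independent in $J$ and $\E_{x\sim\rho}(1-h(x))_+\ge p$. Then $\chi(J)\le16K^2/p^2+1$.
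\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of $K$-tame functions $h$ for which $\{h<1\}$ is independent. There is a finitely supported distribution on $\mathcal H$ with $\E(1-h(x))_+>p/2$ for every $x\in Q$. Otherwise a separating hyperplane in $\mathbb R^Q$ would give a measure $\rho$ violating the hypothesis.

Let $m=\lfloor16K^2/p^2\rfloor+1$, and draw $h_1,\dots,h_m$ independently from this distribution. Let $\sigma_1,\dots,\sigma_m$ be independent uniform signs. The symmetrisation inequality~\cite[Lemma~26.2]{SB} gives
\[\E\max_x\Big(\frac{mp}2-\sum_i(1-h_i(x))_+\Big)\le2\,\E\max_x\sum_i\sigma_i(1-h_i(x))_+.\]
The contraction lemma~\cite[Lemma~26.9]{SB} says that, for $K$-Lipschitz functions $\phi_i$ and real numbers $y_i(x)$,
\[\E\max_x\sum_i\sigma_i\phi_i(y_i(x))\le K\,\E\max_x\sum_i\sigma_iy_i(x).\]
Fix the $h_i$. Apply contraction to remove $y\mapsto(1-y)_+$, then convexity of the maximum to reduce to the case $h_i(x)=\phi_i(\langle v_x,a_i\rangle)$, and then contraction again. This bounds the right-hand side of the first display by $2K\,\E\|\sum_i\sigma_ia_i\|\le2K\sqrt m<mp/2$. So for some outcome the independent sets $\{h_i<1\}$ cover $Q$.
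\end{proof}

\subsection{Notation}
The host graph $G$ has vertex set $V$ and order $n$. Given vertices or tuples of vertices, $N(\cdot)$ denotes their common neighbourhood, and $\NN(v):=V\setminus N(v)$. Once an integer $s\ge0$ is fixed, $\Gamma(\cdot)\subset V^s$ denotes the set of ordered $s$-cliques contained in $N(\cdot)$. Here $V^0$ is a single point, the empty clique. We write $K_s(t)$ for the complete $s$-partite graph with parts of size $t$, and $+$ for the join.

Implicit constants depend only on $H$, and $\eps$ is always sufficiently small in terms of $H$. We write $\eps^{O(1)}$ and $\eps^{-O(1)}$ for quantities lying between $\eps^C$ and $1$, and between $1$ and $\eps^{-C}$, respectively.

\section{Graphs with a forest in their decomposition family}\label{sec:linear}

In this section we prove the following bound.

\begin{theorem}\label{thm:linear}
Let $\chi(H)=r\ge3$, and suppose that $H$ has a forest in its decomposition family. If $G$ is $H$-free and $\delta(G)\ge(\lambda(H)+\eps)n$, then $\chi(G)=O(1/\eps)$.
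\end{theorem}

Fix such $H$ and $G$. Put $s=r-2$, $t=|H|$ and $\beta=1/(2r-3)$, so that $\mu(\NN(v))\le2\beta-\eps$ for every $v$. Choose a tree $F$ on $f\ge2$ vertices with $H\subset F+K_s(t)$. Set $\eta=\beta^{r-3}\eps/r^2$, and call an edge $xy$ \emph{heavy} if $\mu(\Gamma(x,y))\ge\eta$.

We shall show that the heavy edges form an $O(1/\eps)$-colourable graph, and that Theorem~\ref{thm:clique} applies to the other edges once a few vertices are removed. The first lemma deals with those vertices.

\begin{lemma}\label{lem:log}
Every non-empty $B\subset V$ satisfies $\chi(G[B])=O(\log(2|B|))$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large in terms of $H$. Any $s$ vertices have at least $\beta n$ common neighbours, so $\mu(\Gamma(x))\ge\beta^s$ for every $x$. By Lemma~\ref{lem:box}, a random $s\times t$ box lies in $\Gamma(x)$ with probability at least $\beta^{st^s}/2$. Hence $B$ is covered by the common neighbourhoods of $O(\log(2|B|))$ copies of $K_s(t)$. Each of these neighbourhoods is $F$-free, and so is $f$-colourable.
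\end{proof}

\begin{lemma}\label{lem:heavy}
Every copy of $K_r$ in $G$ contains a heavy edge.
\end{lemma}

\begin{proof}
Let $R_0$ be the vertex set of the copy. We choose vertices $z_1,\dots,z_s$ and sets $R_0\supset R_1\supset\dots\supset R_s$ such that $|R_j|=r-j$ and $R_j\cup\{z_1,\dots,z_j\}$ is an $r$-clique. For $z_{j+1}$ we may take any vertex adjacent to all of $z_1,\dots,z_j$ and to all but at most one vertex of $R_j$. The set of such vertices has measure at least
\[1-\Big(j+\frac{r-j}2\Big)(2\beta-\eps)\ge(r-3-j)\beta+\eps.\]
So there are at least $\beta^{r-3}\eps n^s$ choices of $(z_1,\dots,z_s)$. Each belongs to $\Gamma(R_s)$, and $R_s$ is one of the $\binom r2$ edges of the copy.
\end{proof}

In the next proof we distinguish a bounded-degree case from a very unbalanced one, in the spirit of K\"uhn and Osthus~\cite{KO}.

\begin{lemma}\label{lem:degen}
Let $D=\lceil32f/\eta\rceil$. There is a constant $C=C(H)$ such that, if $n\ge\eps^{-C}$, then no graph of heavy edges has minimum degree at least $D$.
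\end{lemma}

\begin{proof}
Put $\alpha=\eta D^{-4f}/8$, $\alpha'=\alpha^{t^s}/2$ and $\Delta=3D/\alpha'$. We choose $C$ so that Lemma~\ref{lem:box} applies to subsets of $V^s$ of measure $\alpha$ or $(D+\Delta)^{-f}$.

Suppose that there is such a graph, on $m$ vertices, and let each of its vertices send arcs along $D$ of its edges. Let $Y$ be the set of vertices of in-degree greater than $\Delta$, so that $|Y|\le\alpha'm/3$. Let $z\in V^s$ be uniformly random, and say that $xy$ is \emph{covered} if $z\in\Gamma(x,y)$.

\smallskip
\noindent\textbf{Case 1}: at least half of the arcs end outside $Y$.

These arcs form a graph with at least $Dm/4$ edges and maximum degree at most $D+\Delta$. It contains at most $m(D+\Delta)^f$ copies of $F$. If $e$ of its edges are covered, then by removing copies greedily we find at least $(e-fm)/f$ copies of $F$ with all edges covered. Since $\E e\ge\eta Dm/4\ge2fm$, some copy $F'$ has $\mu(\Gamma(V(F')))\ge(D+\Delta)^{-f}$. By Lemma~\ref{lem:box}, $G$ contains $F+K_s(t)$, a contradiction.

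\smallskip
\noindent\textbf{Case 2}: at least half of the arcs end in $Y$.

At least $m/3$ vertices $x$ send at least $D/4$ arcs to $Y$. For each such $x$, with probability at least $\eta/8$, at least $\eta D/8\ge4f$ of these arcs are covered. So $x$ has a set $Y_x\subset Y$ of $4f$ out-neighbours with $\mu(\Gamma(\{x\}\cup Y_x))\ge\alpha$. By Lemma~\ref{lem:box} and averaging, one box lies in $\Gamma(\{x\}\cup Y_x)$ for all $x$ in a set $X$ with $|X|\ge\alpha'm/3\ge|Y|$. The arcs from $x$ to $Y_x$, for $x\in X$, give at least $2f|X|\ge f|X\cup Y|$ edges. These contain a copy of $F$, which with the box forms $F+K_s(t)$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $C$ be large. If $n<\eps^{-C}$, apply Lemma~\ref{lem:log} with $B=V$. Otherwise, by Lemma~\ref{lem:degen}, the heavy edges form a $D$-colourable graph with at most $Dn$ edges. Let $B$ be the set of vertices in more than $\eps n/4$ heavy edges. Then $|B|\le8D/\eps\le\eps n/4$.

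The edges of $G-B$ which are not heavy form a graph of minimum degree at least $(\lambda(H)+\eps/2)n$. It is $K_r$-free by Lemma~\ref{lem:heavy}, and hence $(r+1)$-colourable by Theorem~\ref{thm:clique}. By Lemma~\ref{lem:log}, $\chi(G)\le(r+1)D+O(\log(1/\eps))=O(1/\eps)$.
\end{proof}

\section{Shift graphs and star forests}\label{sec:shift}

In this section we construct the counterexamples to Conjecture~\ref{conj}.

\begin{theorem}\label{thm:lower}
Let $\chi(H)=r\ge3$, suppose that $H$ is not stellar, and let $k\in\mathbb N$. There are arbitrarily large $H$-free graphs $G$ with
\[\chi(G)>k\qquad\text{and}\qquad\delta(G)\ge\Big(\lambda(H)+\frac1{144r^2k}\Big)|G|.\]
\end{theorem}

The constructions of Hajnal (see~\cite{ES}) and of {\L}uczak and Thomass\'e~\cite{LT} start from a graph of large chromatic number with a random independent set which contains each vertex with probability slightly less than $1/2$. If star forests are allowed in place of independent sets, this probability can exceed $1/2$.

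\begin{prop}\label{prop:stars}
For all $k,g\in\mathbb N$ there are a finite graph $U$, with $\chi(U)>k$ and girth greater than $g$, and a random set $S\subset V(U)$, such that $U[S]$ is always a star forest and
\[\mathbb P(v\in S)\ge\frac12+\frac1{144k}\qquad\text{for every }v\in V(U).\]
The set $S$ is defined on a finite uniform probability space.
\end{prop}

To obtain large girth we use a partite version of Tutte's construction~\cite{Des}; compare~\cite{NR}. It relies on the theorem of Erd\H{o}s and Hajnal~\cite{EH} that, for all $y\ge2$, $k$ and $g$, there is a $y$-uniform hypergraph of girth greater than $g$ which has a monochromatic edge in every $k$-colouring of its vertices.

\begin{lemma}\label{lem:lift}
Let $G_0$ be a graph on $\{1,\dots,m\}$ with $\chi(G_0)>k$, and let $g\in\mathbb N$. There are a finite graph $U$, with $\chi(U)>k$ and girth greater than $g$, and a homomorphism $\phi\colon U\to G_0$, such that each vertex $v$ has at most one neighbour in $\phi^{-1}(i)$ for every $i>\phi(v)$.
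\end{lemma}

\begin{proof}
Let $U_0$ be empty. Given $U_{i-1}$, let $Y$ be the set of its vertices whose image is adjacent to $i$. Take a $(|Y|+2)$-uniform hypergraph as above, and map its vertices to $i$. For each hyperedge add a new copy of $U_{i-1}$, and join its copy of $Y$ to the hyperedge by a matching which covers $Y$. Call the result $U_i$, and put $U=U_m$. The condition on neighbours is clear.

A hypergraph vertex has at most one neighbour in each copy of $U_{i-1}$. So a cycle of $U_i$ which is not inside one copy yields a cycle of the hypergraph that is no longer. Hence the girth is greater than $g$.

We claim that every proper $k$-colouring of $U_i$ yields a proper $k$-colouring $c$ of $G_0[\{1,\dots,i\}]$ in which each $c(j)$ is the colour of some vertex of $\phi^{-1}(j)$. Indeed, let $c(i)$ be the colour of a monochromatic hyperedge, and apply induction to the copy of $U_{i-1}$ attached to it. No vertex of $Y$ in that copy has colour $c(i)$, so $c$ is proper. Thus $\chi(U)>k$.
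\end{proof}

We now turn to Proposition~\ref{prop:stars}. Independent sets in shift graphs given by functions of independent random variables were studied by Trotter and Winkler~\cite{TW}, and our random set is of a similar kind.

\begin{proof}[Proof of Proposition~\ref{prop:stars}]
Put $m=8k+1$ and $p=1/m$, and choose an even $L$ with $(1-p)^L\le p/16$. A \emph{block} is an $m$-subset of $\mathbb N$. A \emph{type} is an $Lm$-subset of $\mathbb N$, written as a sequence $\tau=(B_1,\dots,B_L)$ of consecutive blocks. An \emph{extension} of $\tau$ is a set $A=\{a_1<\dots<a_{m+k-1}\}$ with $a_1>\max\tau$. For $1\le j\le k$, put
\[A_j=\{a_j,\dots,a_{j+m-1}\}\qquad\text{and}\qquad\tau_{A,j}=(B_2,\dots,B_L,A_j).\]

We define an infinite graph with layers $D_1,\dots,D_{k+1}$. Layer $D_i$ has one vertex for each tuple $(\tau,A,u_1,\dots,u_{i-1})$, where $A$ is an extension of $\tau$ and $u_j\in D_j$ has type $\tau_{A,j}$. This vertex has type $\tau$, and is joined to $u_1,\dots,u_{i-1}$, which we call its \emph{parents}. Every layer contains vertices of every type.

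Suppose that this graph has a proper $k$-colouring. By Ramsey's theorem there are an infinite set $M\subset\mathbb N$ and non-empty sets $C_1,\dots,C_{k+1}$ such that, for every type $\tau\subset M$, the vertices of type $\tau$ in $D_i$ use exactly the colours in $C_i$. Fix a type $\tau\subset M$ and an extension $A\subset M$. Given colours $c_j\in C_j$ for $j<i$, choose $u_j\in D_j$ of type $\tau_{A,j}$ and colour $c_j$. The vertex $(\tau,A,u_1,\dots,u_{i-1})$ then has a colour $c_i\in C_i$ different from $c_1,\dots,c_{i-1}$. We obtain $k+1$ distinct colours, a contradiction. By compactness, there is a finite subgraph $G_0$ with $\chi(G_0)>k$.

Rank the finitely many integers in the types and extensions of vertices of $G_0$ uniformly at random. Call a block \emph{marked} if its median has the highest rank in the block. Each block is marked with probability $p$, independently for disjoint blocks. At most one of the blocks $A_1,\dots,A_k$ of an extension is marked, since any two of them have distinct medians and each contains the median of the other.

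A type $(B_1,\dots,B_L)$ is \emph{on} if it has a marked block and its last marked block $B_i$ has $L-i$ even. If $\tau$ and $\tau_{A,j}$ are both on, then $A_j$ is marked: otherwise they would have the same last marked block, in positions of different parity.

Let $S_0$ consist of the vertices $(\tau,A,\dots)$ of $G_0$ whose type is on, except those for which both $B_L$ and one of $A_1,\dots,A_k$ are marked. Each vertex lies in $S_0$ with probability at least
\[\frac{1-(1-p)^L}{2-p}-kp^2\ge\frac12+\frac p4-\frac p{16}-\frac p8\ge\frac12+\frac1{144k}.\]
If $v\in S_0$ has a parent $u_j\in S_0$, then $A_j$ is marked, so $v$ has no other parent in $S_0$. Moreover the last block of $u_j$ is marked, so no block of the extension of $u_j$ is marked, and $u_j$ has no parent in $S_0$. Hence every edge of $G_0[S_0]$ joins a vertex of degree one in $G_0[S_0]$ to its parent.

Order $V(G_0)$ so that every vertex precedes its parents, apply Lemma~\ref{lem:lift}, and put $S=\phi^{-1}(S_0)$. Every edge of $U[S]$ has an end of degree one in $U[S]$, so $U[S]$ is a star forest.
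\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $U$ and $S$ from Proposition~\ref{prop:stars} with $g=|H|$, and let $a=1/(144k)$. Let $w$ be a large multiple of $144k$ and of the number of outcomes. Add to $U$ independent sets $W,Y_1,\dots,Y_{r-3}$ of size $w$, and an independent set $X$ of size $(\frac12+a)w$. Divide $W$ equally among the outcomes, and join each vertex of $W$ to the corresponding set $S$ and to all of $X$. Join each $Y_i$ to all vertices outside $Y_i$.

The resulting graph $G$ has $\chi(G)>k$ and $|G|=(r-\frac32+a)w+|U|$. Every vertex has $|\NN(v)|\le w+|U|$. Since
\[\frac2{2r-3+2a}<\frac2{2r-3}-\frac a{r^2},\]
the minimum degree is as claimed when $w$ is large.

A copy of $H$ would meet $U\cup X$ in a forest. Two-colouring this forest, and using $W,Y_1,\dots,Y_{r-3}$ as the other classes, would show that $H$ is stellar. So $G$ is $H$-free.
\end{proof}

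\section{Zykov configurations}\label{sec:zykov}

The next three sections are mainly devoted to the following theorem.

\begin{theorem}\label{thm:poly}
Let $H$ be $r$-near-acyclic. If $G$ is $H$-free and $\delta(G)\ge(\theta(H)+\eps)n$, then $\chi(G)\le\eps^{-O(1)}$.
\end{theorem}

Fix such $H$ and $G$, and put $s=r-3$, $q=s+1$ and $t=|H|$. Then
\begin{equation}\label{eq:deg}
\mu(\NN(v))\le1/q-\eps\qquad\text{for every }v\in V.
\end{equation}
Fix a colouring which shows that $H$ is $r$-near-acyclic, and let $T_1,\dots,T_\ell$ be the components of its forest.

Given edges $e_i=x_i^0x_i^1$ for $1\le i\le\ell$, let $\Sigma(e_1,\dots,e_\ell)\subset V^{s+2^\ell}$ be the set of tuples $\big(z,(w_\sigma)_{\sigma\in\{0,1\}^\ell}\big)$ such that
\[z\in\Gamma(e_1)\cap\dots\cap\Gamma(e_\ell)\qquad\text{and}\qquad w_\sigma\in N\big(z,x_1^{\sigma_1},\dots,x_\ell^{\sigma_\ell}\big)\text{ for every }\sigma.\]
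These tuples correspond to the modified Zykov graphs of~\cite{ABGKM}. The following lemma allows us to forget the trees.

\begin{lemma}\label{lem:clean}
There is a constant $C=C(H)$ such that the following holds if $0<\alpha<1$ and $n\ge C\alpha^{-C}$. There is a subgraph $G_0\subset G$ with $\chi(G_0)\le C\alpha^{-C}$ such that $\mu(\Sigma(e_1,\dots,e_\ell))<\alpha$ for all, not necessarily distinct, edges $e_1,\dots,e_\ell\in E(G)\setminus E(G_0)$.
\end{lemma}

\begin{proof}
Let $m=s+2^\ell$, and consider $m\times t$ boxes with rows $Z_1,\dots,Z_s$ and $W_\sigma$ for $\sigma\in\{0,1\}^\ell$. Call a box a \emph{scaffold} if its entries are distinct and each $Z_j$ is completely joined to every other row. An ordered edge $(x^0,x^1)$ is \emph{$i$-attached} to it if both ends are completely joined to every $Z_j$, and $x^{\sigma_i}$ is completely joined to $W_\sigma$ for every $\sigma$. The scaffold is \emph{$i$-sparse} if every $X\subset V$ spans at most $4(m+1)t|X|$ ordered edges which are $i$-attached to it.

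We claim that every scaffold is $i$-sparse for some $i$. Suppose not. For each $i$, take a set $X$ which violates the condition. A random partition shows that there is a partition $X=X^0\cup X^1$ with more than $(m+1)t|X|$ of these ordered edges going from $X^0$ to $X^1$. They contain a bipartite graph of minimum degree at least $(m+1)t$. Embed $T_i$ in this graph greedily, avoiding the scaffold and the earlier trees.

For each $i$, a vertex of the third colour class of $H$ has all its neighbours in $T_i$ on one side, say in $X^{\sigma_i}$. Place it in $W_\sigma$. Place the last $s$ colour classes in $Z_1,\dots,Z_s$. This gives a copy of $H$, and so proves the claim.

Put $\nu=\alpha^{t^m}/2\ell$. Let $G_0$ consist of the edges for which, for some $i$ and some ordering of the ends, a random box is an $i$-sparse scaffold to which the edge is $i$-attached with probability at least $\nu$. Taking expectations, every $X\subset V$ spans at most $4\ell(m+1)t|X|/\nu$ edges of $G_0$. This gives the bound on $\chi(G_0)$.

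Suppose that $\mu(\Sigma(e_1,\dots,e_\ell))\ge\alpha$. By Lemma~\ref{lem:box}, with probability at least $\ell\nu$ a random box is a scaffold to which $e_i$ is $i$-attached for every $i$. By the claim, for some $i$ it is also $i$-sparse with probability at least $\nu$. Then $e_i\in E(G_0)$.
\end{proof}

\section{Anchors}\label{sec:anchors}

To contradict Lemma~\ref{lem:clean} we need many cliques $z$ inside whose neighbourhoods the neighbourhoods of typical vertices intersect. Dependent random choice provides this, if we restrict to cliques and vertices adjacent to a few random vertices, the \emph{anchors}. The difficulty is to keep enough cliques for \emph{every} pair of vertices. We do this in two different ways.

Choose $\kappa>0$ small in terms of $r$, and then $\zeta>0$ small in terms of $r$ and $\kappa$. We may assume that $\eps\le\zeta$. Put
\[L(x):=\big\{z\in\Gamma(x)\,:\,\mu(N(x,z))\ge\zeta\big\}.\]
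Call $x$ \emph{tight} if $s=0$ or $\mu(L(x))\le3s\zeta$, and \emph{loose} otherwise.

\begin{lemma}\label{lem:loose}
If $x$ is loose and $y\in V$, then $\mu\big(\Gamma(x,y)\cap(L(x)\cup L(y))\big)\ge\eps^s/2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:deg}, any $q$ vertices have at least $\eps n$ common neighbours, so $\mu(\Gamma(x,y))\ge\eps^s$. If the conclusion fails, there is therefore a clique $z\in\Gamma(x,y)$ outside $L(x)\cup L(y)$. We have $\mu(N(z))\ge1/q$, and all but measure $2\zeta$ of $N(z)$ lies in $\NN(x)\cap\NN(y)$. Hence $\mu(\NN(y)\setminus\NN(x))\le2\zeta$, and so $\mu(\Gamma(x)\setminus\Gamma(y))\le2s\zeta$. It follows that $\mu(L(x))\le2s\zeta+\eps^s/2\le3s\zeta$, a contradiction.
\end{proof}

If $s\ge1$, a tight vertex forces $G$ to be close to a complete $q$-partite graph. We use this to show that a single anchor is enough.

\begin{lemma}\label{lem:tight}
There are $\gamma=\eps^{O(1)}$ and sets $Z_{u,w}\subset\Gamma(w)$, for $(u,w)\in V^s\times V$, with the following property. For every tight vertex $x$, a set of pairs $(u,w)$ of measure at least $\gamma$ satisfies
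\begin{equation}\label{eq:good}
w\in N(x),\qquad\mu(Z_{u,w})\ge\gamma\qquad\text{and}\qquad\mu(Z_{u,w}\cap\Gamma(x))\ge\tfrac34\mu(Z_{u,w}).
\end{equation}
\end{lemma}

\begin{proof}
If $s=0$, take $Z_{u,w}=V^0$ and $\gamma=\eps$. So let $s\ge1$. In this proof, implicit constants depend only on $r$.

Call $u\in\Gamma(x)\setminus L(x)$ a \emph{frame} for $x$ if, for each $i$, at most $\sqrt\zeta\,n$ vertices $v$ give a member of $L(x)$ when substituted for $u_i$. We have $\mu(\Gamma(x))\ge q^{-s}$ by~\eqref{eq:deg}. So by Markov's inequality, the frames for a tight vertex have measure at least $q^{-s}-3s\zeta-3s^2\sqrt\zeta\ge q^{-s}/2$.

If $u$ is not a frame for any tight vertex, put $Z_{u,w}=\emptyset$. Otherwise, for $1\le i\le s$, put
\[V_i=\NN(u_i)\qquad\text{and}\qquad U_i=\{v\in V:\mu(N(v)\cap V_i)\le\kappa\},\]
and let $U_0=V\setminus(U_1\cup\dots\cup U_s)$. These sets depend only on $u$.

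Let $x$ be any tight vertex with frame $u$. The $q$ sets $\NN(x),V_1,\dots,V_s$ have measure at most $1/q$ and cover all but measure $\zeta$ of $V$. So each has measure at least $1/q-\zeta$, and the set $O$ of vertices lying in two or more of them has measure at most $\zeta$. We claim that the following hold, for all distinct $i,j\in\{1,\dots,s\}$ in (i) and all $1\le i\le s$ in (ii).
\begin{enumerate}
\item[(i)] If $v\in U_j$, then $\mu(\NN(v)\cap V_i)\le3\kappa$. In particular $U_i\cap U_j=\emptyset$.
\item[(ii)] $\mu(U_i)\le1/q+2\kappa$.
\item[(iii)] For every $I\subset\{1,\dots,s\}$, all but measure $O(\sqrt\zeta)$ of $\prod_{i\in I}V_i$ consists of cliques in $N(x)$.
\end{enumerate}
For (i), note that $\mu(\NN(v)\setminus V_j)\le\kappa+\zeta$ and $\mu(V_i\cap V_j)\le\zeta$. For (ii), counting non-adjacent pairs gives $\mu(U_i)(\mu(V_i)-\kappa)\le\mu(V_i)/q$. For (iii), substituting any $v\in V_i\setminus O$ for $u_i$ gives a member of $\Gamma(x)$. For all but $\sqrt\zeta\,n$ such $v$ it is not in $L(x)$. For these $v$, the argument which bounded $\mu(O)$ gives $\mu(\NN(v)\cap V_j)\le\zeta$ for every $j\ne i$, and (iii) follows.

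\smallskip
We next define the sets $Z_{u,w}$, without reference to $x$. If $w\in U_0$, put
\[Z_{u,w}=\Gamma(w)\cap(V_1\times\dots\times V_s).\]
For each $j\ge1$, run the following process, starting with $U=U_j$ and writing $\tau(U)=\mu(U)-1/q$. While $\tau(U)>0$ and some $w\in U$ has $\mu(N(w)\cap U)\ge10\tau(U)$, set $D_w=N(w)\cap U$ and delete $w$ from $U$. Call the final set $U^*$, and set $D_w=N(w)\cap U^*$ for $w\in U^*$. For $w\in U_j$, put
\[Z_{u,w}=\Gamma(w)\cap(V_1\times\dots\times V_{j-1}\times D_w\times V_{j+1}\times\dots\times V_s).\]
By~\eqref{eq:deg}, at all times every vertex $v$ satisfies
\begin{equation}\label{eq:inner}
\mu(N(v)\cap U)\ge\tau(U)+\eps.
\end{equation}

Take $\gamma=\eps\kappa^s/4q$. It suffices to find $\eps n/q$ vertices $w$ satisfying~\eqref{eq:good}. Since $\mu(N(x))\ge s/q+\eps$, one of the following cases occurs.

\smallskip
\noindent\textbf{Case 1}: $\mu(N(x)\cap U_0)\ge\eps/q$.

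Let $w\in N(x)\cap U_0$. The product $\prod_i(N(w)\cap V_i)$ contains $Z_{u,w}$ and has measure at least $\kappa^s$. By (iii), at least three quarters of it lies in $Z_{u,w}\cap\Gamma(x)$. So~\eqref{eq:good} holds.

\smallskip
\noindent\textbf{Case 2}: $\mu(N(x)\cap U_j)\ge1/q+\eps/q$ for some $j\ge1$.

Call $w\in N(x)\cap U_j$ \emph{useful} if $\mu(D_w)\ge\eps$ and $\mu(D_w\setminus N(x))\le\mu(D_w)/10$. Let $w$ be useful and $v\in D_w\cap N(x)$. By (i) and (iii), all but measure $O(\kappa)$ of $\prod_{i\ne j}V_i$ completes $v$ to a member of $\Gamma(w,x)$. Hence
\[\mu(Z_{u,w}\cap\Gamma(x))\ge(0.9)^2\mu(D_w)\prod_{i\ne j}\mu(V_i),\]
which gives~\eqref{eq:good}. It remains to count the useful vertices.

As long as fewer than $\eps n/q$ neighbours of $x$ have been deleted, we have $\mu(N(x)\cap U)>1/q$, and so $\mu(U\setminus N(x))<\tau(U)$. By~\eqref{eq:inner}, any neighbour of $x$ deleted at such a time is useful. We are therefore done unless $\mu(N(x)\cap U^*)>1/q$.

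In that case $\tau:=\tau(U^*)$ is positive, so every vertex of $U^*$ has fewer than $10\tau n$ neighbours in $U^*$. The set $R=U^*\setminus N(x)$ has measure less than $\tau$. So at most $100\tau n$ vertices of $U^*$ have more than $\tau n/10$ neighbours in $R$, and $\tau\le2\kappa$ by (ii). By~\eqref{eq:inner} all other vertices of $N(x)\cap U^*$ are useful. There are at least $(1/q-200\kappa)n\ge\eps n/q$ of them.
\end{proof}

We can now treat both kinds of vertex together. Let $Q$ be either the set of tight vertices or the set of loose vertices. Put $F(x)=V^s\setminus\Gamma(x)$ in the first case and $F(x)=L(x)$ in the second. From now on, tameness refers to the vectors
\[v_x=\tfrac1{\sqrt2}\big(1_{N(x)},1_{F(x)}\big)\in L^2(V,\mu)\oplus L^2(V^s,\mu).\]
Thus, if $\phi\ge0$ is $K$-Lipschitz, then the functions $x\mapsto\phi(\mu(N(x)\cap A))$ and $x\mapsto\phi(\mu(F(x)\cap A))$ are $2K$-tame for every set $A$.

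\begin{prop}\label{prop:select}
There is $p=\eps^{O(1)}$ such that, for every probability measure $\rho$ on $Q$ and every $\eta>0$, there are sets $X\subset Q$ and $Z\subset V^s$ and a $(1/p)$-tame function $g$ on $Q$ with the following properties.
\begin{enumerate}
\item[(a)] $\rho(X)\ge p$, and $g\le3/4$ on $X$.
\item[(b)] If $g(x)<1$ and $g(y)<1$, then $\mu(Z\cap\Gamma(x,y))\ge p$.
\item[(c)] The tuples $(z,x_1,\dots,x_\ell)\in Z\times X^\ell$ with $\mu(N(z,x_1,\dots,x_\ell))<\eta$ have $(\mu\times\rho^\ell)$-measure at most $\eta/p$.
\end{enumerate}
\end{prop}

\begin{proof}
We choose at random a set $T$ of anchors from among $j$ independent uniform vertices, a set $Z\subset\bigcup_{w\in T}\Gamma(w)$ and a function $g$. We then put
\[X=\{x\in Q:T\subset N(x)\text{ and }g(x)\le3/4\}.\]

In the tight case, let $j=1$, choose $(u,w)$ uniformly, and put $T=\{w\}$ and $Z=Z_{u,w}$. If $\mu(Z)\ge\gamma$, let $g(x)=\frac52\mu(Z\setminus\Gamma(x))/\mu(Z)$, and otherwise let $g\equiv1$. By Lemma~\ref{lem:tight}, each $x\in Q$ lies in $X$ with probability at least $\gamma$. If $g(x),g(y)<1$, then $\mu(Z\cap\Gamma(x,y))\ge\gamma/5$.

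In the loose case, let $j=O(\log(1/\eps))$ be least such that $8\eps^{-s}(1-\zeta)^j\le3/8$. Choose uniform vertices $w_1,\dots,w_j$ and, independently, a uniform subset $I\subset\{1,\dots,j\}$. Put
\[T=\{w_i:i\in I\},\qquad Z=\bigcup_{w\in T}\Gamma(w)\qquad\text{and}\qquad g(x)=8\eps^{-s}\mu(L(x)\setminus Z).\]
If $g(x),g(y)<1$, then $\mu(Z\cap\Gamma(x,y))\ge\eps^s/4$ by Lemma~\ref{lem:loose}. Now fix $x\in Q$. The event $I=\{i:w_i\in N(x)\}$ has probability $2^{-j}$ and is independent of $(w_1,\dots,w_j)$. Given this event, each $z\in L(x)$ lies outside $Z$ with probability at most $(1-\zeta)^j$, so $g(x)$ has mean at most $3/8$. Hence $x\in X$ with probability at least $2^{-j-1}$.

In both cases $g$ is $\eps^{-O(1)}$-tame, (b) holds for a suitable $p=\eps^{O(1)}$, and $\E\rho(X)\ge p_0$ for some $p_0=\eps^{O(1)}$. Let $b$ be the measure in (c). A tuple lies in $Z\times X^\ell$ only if $N(z,x_1,\dots,x_\ell)$ contains an anchor, so $\E b\le j\eta$. Therefore some outcome has $\rho(X)-p_0b/(2j\eta)\ge p_0/2$. For this outcome $\rho(X)\ge p_0/2$ and $b\le2j\eta/p_0$, as required.
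\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first finish the $r$-near-acyclic case. Given a measure $\rho$, we try to choose many edges, one at a time, whose ends behave like typical vertices of the set $X$ from Proposition~\ref{prop:select}. By Lemma~\ref{lem:clean} the attempt must fail. When it does, the vertices which are still eligible form the independent set needed for Lemma~\ref{lem:round}.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $p$ be small enough for Proposition~\ref{prop:select} to hold for both choices of $Q$, and set
\[M=\Big\lceil\frac{2\ell}p\Big\rceil,\quad\Lambda=8(2M)^\ell,\quad p_1=\frac p{2M^\ell},\quad\eta=\frac{p_1p^{\ell+1}}{2^{\ell+2}\Lambda^\ell},\quad\alpha=\frac{p_1}2\Big(\frac\eta2\Big)^{2^\ell}.\]
Also let $b_i=\Lambda^i\eta p^{-\ell-1}$ for $0\le i\le\ell$. Since $\alpha=\eps^{O(1)}$ and $\chi(G)\le n$, we may assume that Lemma~\ref{lem:clean} applies. Let $G_0$ be the graph it gives, and let $J$ be the graph on $Q$ formed by the edges of $G[Q]$ outside $G_0$. It suffices to show that $\chi(J)\le\eps^{-O(1)}$ for both choices of $Q$.

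Let $\rho$ be a probability measure on $Q$. Take $X$, $Z$ and $g$ from Proposition~\ref{prop:select}, and let $\rho'$ be $\rho$ conditioned on $X$. For $0\le i\le\ell$, define
\[\Phi(x_1,\dots,x_i)=\E\int_Z\Big(1-\frac{\mu(N(z,x_1,\dots,x_\ell))}\eta\Big)_+\,d\mu(z),\]
where the expectation is over independent $x_{i+1},\dots,x_\ell\sim\rho'$. By (a) and (c), the empty tuple has $\Phi\le b_0$. For every tuple $\mathbf x$ of length less than $\ell$, the function $x\mapsto\Phi(\mathbf x,x)$ is $(2/\eta)$-tame and has $\rho'$-mean $\Phi(\mathbf x)$.

Given edges $e_1,\dots,e_m$ of $J$, a \emph{transversal} is a tuple $(x_1,\dots,x_i)$, with $0\le i\le\ell$, such that $x_a\in e_{j_a}$ for some indices $j_1<\dots<j_i$. Call the sequence of edges \emph{good} if $g<1$ at all their ends and $\Phi(\mathbf x)\le b_{|\mathbf x|}$ for every transversal $\mathbf x$. The empty sequence is good.

We claim that no good sequence has length $M$. Suppose that $e_1,\dots,e_M$ is one. By (b), each set $Z\cap\Gamma(e_i)$ has measure at least $p$. So the cliques lying in at least $\ell$ of these sets have measure at least $p-\ell/M\ge p/2$. Hence there are $\ell$ edges in the sequence for which these sets have a common intersection of measure at least $p_1$. For each of the $2^\ell$ transversals $\mathbf x$ of length $\ell$ of these edges, the cliques $z\in Z$ with $\mu(N(z,\mathbf x))\le\eta/2$ have measure at most $2b_\ell$. Since $2^{\ell+1}b_\ell=p_1/2$, these $\ell$ edges have $\mu(\Sigma)\ge\alpha$. This contradicts Lemma~\ref{lem:clean}, and proves the claim.

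Take a good sequence of maximum length, and put
\[h(x)=g(x)+\sum_{\mathbf x}\frac{\Phi(\mathbf x,x)}{b_{|\mathbf x|+1}},\]
where the sum is over its transversals of length less than $\ell$. There are at most $(2M)^\ell$ terms. So $h$ is $K$-tame for
\[K=\frac1p+\frac{2(2M)^\ell}{\eta b_1}=\eps^{-O(1)},\]
and the $\rho'$-mean of $h$ is at most $3/4+(2M)^\ell/\Lambda=7/8$. Hence $\E_{x\sim\rho}(1-h(x))_+\ge p/8$.

An edge of $J$ with $h<1$ at both ends could be appended to give a longer good sequence. So $\{h<1\}$ is independent in $J$. By Lemma~\ref{lem:round}, $\chi(J)\le2^{10}K^2/p^2+1=\eps^{-O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:old}, part (b) follows from Theorem~\ref{thm:linear}, and the upper bound in (a) for $\theta(H)$ follows from Theorem~\ref{thm:poly}. Part (c) is Theorem~\ref{thm:lower} with $k=\lfloor1/(144r^2\eps)\rfloor$.

If $\delta(G)\ge(\pi(H)+\eps)n$, then any $r-1$ vertices have at least $\eps n$ common neighbours, so the ordered $r$-cliques have measure at least $\eps^r$. If $G$ is also $H$-free, then Lemma~\ref{lem:box} gives $\chi(G)\le n\le\eps^{-O(1)}$.

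For the lower bounds in (a) we keep track of the sizes in the constructions of~\cite{ABGKM}. Write $\delta_\chi(H)=1-1/q$, where $q\in\{r-2,r-1\}$. By Erd\H{o}s~\cite{Erd59}, there is $A=A(H)$ such that, for every $k\ge2$, some graph on $m\le k^A$ vertices has girth greater than $|H|$, chromatic number at least $k$, and no isolated vertex. Blow up each vertex to size $b$, where $b=1$ if $q=r-1$, and $b$ is arbitrary otherwise. Let $G$ be the join of the result with $K_{q-1}((m-1)b)$. Then $\chi(G)\ge k$ and
\[\frac{\delta(G)}{|G|}\ge1-\frac{m-1}{q(m-1)+1}\ge1-\frac1q+\frac1{q^2k^A}.\]
If $q=r-2$, then any $|H|$ vertices of $G$ span an $(r-1)$-colourable graph. If $q=r-1$, then a copy of $H$ in $G$ would put a forest in the decomposition family of $H$. So $G$ is $H$-free in both cases, and we take $k=\lfloor(q^2\eps)^{-1/A}\rfloor$.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem~\ref{thm:main} leaves the order of $f_H$ undetermined for the stellar graphs with threshold $\lambda(H)$. These include the cliques, for which $f_H$ is bounded.

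\begin{prob}
For which stellar graphs does Conjecture~\ref{conj} hold? In particular, does it hold for $K_{1,2,2}$?
\end{prob}

The stars in Proposition~\ref{prop:stars} are very large. To disprove the conjecture for $K_{1,2,2}$ by our method, one would want a version of that proposition in which $U[S]$ has maximum degree one and each vertex lies in $S$ with probability greater than $1/2$. We do not know whether this is possible.

The exponent in Theorem~\ref{thm:main}(a) cannot be made independent of $H$. Indeed, let $a\ge6$, and let $H$ be the disjoint union of $C_5$ and $K_{a,a}$, which is $3$-near-acyclic. Take $n=\lceil\eps^{-a/3}\rceil$. With high probability as $\eps\to0$, the random graph $G(n,2\eps)$ is $K_{a,a}$-free, has minimum degree at least $\eps n$, and has chromatic number at least $\eps^{1-a/3+o(1)}$. These examples are small, however, which suggests a final question.

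\begin{prob}
Is there an absolute constant $A$ such that, whenever $\delta_\chi(H)=\theta(H)$, every $H$-free graph $G$ with $\delta(G)\ge(\theta(H)+\eps)|G|$, and with $|G|$ sufficiently large in terms of $H$ and $\eps$, has $\chi(G)=O_H(\eps^{-A})$?
\end{prob}

\end{document}
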